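\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\TT{\mathbf T}

\begin{document}
\title[Rough forces and super-quintic growth]{Dissipativity of damped wave equations with rough external forces and super-quintic non-linearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savostianov and Zelik proved that the weakly damped wave equation on the three-dimensional torus is globally well-posed and dissipative when the non-linearity is quintic and the force is a measure of locally bounded variation. We go beyond both restrictions. The force need only have finite $p$-variation along the linear flow, with some $p>1$. At the price of an arbitrarily small extra smoothness, the non-linearity may at the same time grow like $u^5\log^a(2+u^2)$, with some $a>1$. We also describe the uniform attractor through complete trajectories for all such forces, including measures with atoms.
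\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the long-time behaviour of the equation
\begin{equation}\label{eq}
\Dt^2u+\gamma\Dt u+(1-\Delta)u+f(u)=\mu,\qquad \xi_u(\tau)=\xi_\tau,
\end{equation}
on the torus $\T^3$. Here $\gamma>0$, $\xi_u=\{u,\Dt u\}$, and the phase space is $\E^\alpha=H^{1+\alpha}\times H^\alpha$, with $\E=\E^0$. We assume that $f\in C^1(\R)$ and $F(u)=\int_0^uf$ satisfy, for some $a\ge0$,
\begin{equation}\label{f}
|f'(u)|\le C\big(1+u^4\log^a(2+u^2)\big),\qquad uf(u)\ge4F(u)>0\ \text{ for large }|u|.
\end{equation}

The theory of \eqref{eq} is governed by the growth of $f$. Up to cubic growth, energy estimates suffice \cite{CV}. Faster growth requires Strichartz estimates, and the quintic case is critical. The autonomous quintic problem was treated in \cite{KSZ}. The non-autonomous one was settled by Savostianov and Zelik \cite[Theorem 1.1]{SZ}. For $f(u)=u^5$ plus lower order terms, and for $\mu$ in the space $M_b(\R,L^2)$ of measures with uniformly locally bounded variation, they proved global well-posedness and the estimate
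\begin{equation}\label{old}
\|\xi_u(t)\|_\E+\|u\|_{L^4(t,t+1;L^{12})}\le Q(\|\xi_\tau\|_\E)e^{-\delta(t-\tau)}+Q(\|\mu\|_{M_b(\R,L^2)}).
\end{equation}
See \cite{MSSZ,XKSZ} for later developments, and \cite{MLS} for forces of low regularity in the sub-quintic case.

Both hypotheses of this theorem mark the limit of the usual arguments. The energy identity pairs $\mu$ with $\Dt u\in L^\infty(L^2)$, so it gives no estimate for forces rougher than measures, although the linear equation accepts such forces. For super-quintic $f$, the known attractor theory concerns weak solutions whose uniqueness is not available \cite{CV,Z}. Global regularity beyond quintic growth has been studied for the undamped and unforced equation in $\R^3$. For $f=u^5\log^a(2+u^2)$ and radial data, it was proved by Tao \cite{Tlog} for $a=1$ and by Shih \cite{Sh} for $a\le4/3$; see also \cite{BD}. Without symmetry, Roy \cite{Roy} treated a small power of $\log\log$, and Colombo and Haffter \cite{CH} treated powers exceeding $5$ by an amount which depends on the data.

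Our aim is to pass both limits. Let $\mathcal S(t)$ be the group generated by \eqref{eq} with $f=0$ and $\mu=0$. We say that a distribution $\mu$ belongs to $V_b^{p,\alpha}$ if the linear equation
\begin{equation}\label{lin}
\Dt^2\theta+\gamma\Dt\theta+(1-\Delta)\theta=\mu,\qquad t\in\R,
\end{equation}
has a solution such that $\xi_\theta$ is left-continuous in $\E^\alpha$ and
\[
\|\mu\|:=\sup_t\|\xi_\theta(t)\|_{\E^\alpha}+\sup_{t_0<\dots<t_n\le t_0+1}\Big(\sum_k\|\xi_\theta(t_k)-\mathcal S(t_k-t_{k-1})\xi_\theta(t_{k-1})\|_{\E^\alpha}^p\Big)^{1/p}<\infty.
\]
Such a solution is unique, since $\mathcal S(t)$ decays exponentially. These spaces grow with $p$, and $M_b(\R,H^\alpha)\subset V_b^{1,\alpha}$ by the Duhamel formula. For $1<p<2$, the dual Strichartz estimate gives
\[
L^p_b(\R,H^{\alpha+2-2/p,r})\subset V_b^{p,\alpha},\qquad \tfrac1p+\tfrac1r=\tfrac32.
\]
For $\alpha=0$, the forces in this space are scale-critical and need not take values in $L^2$.

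By a solution of \eqref{eq} we mean $u=\theta+v$, where $\xi_v\in C([\tau,T],\E^\alpha)$, $v\in L^4(\tau,T;H^{\alpha,12})$ and
\begin{equation}\label{v}
\Dt^2v+\gamma\Dt v+(1-\Delta)v+f(v+\theta)=0,\qquad \xi_v(\tau)=\xi_\tau-\xi_\theta(\tau).
\end{equation}
In the setting of \cite{SZ} these are the Shatah--Struwe solutions. Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $p_*>1$ and $a_*>1$ with the following property. Let $f$ satisfy \eqref{f}, let $\mu\in V_b^{p,\alpha}$ with $1\le p\le p_*$, and suppose that either
\[
{\rm(i)}\ \ a=0,\ \alpha=0,\qquad\text{or}\qquad{\rm(ii)}\ \ 0\le a\le a_*,\ 0<\alpha\le1.
\]
Then, for every $\xi_\tau\in\E^\alpha$, problem \eqref{eq} has a unique global solution, and
\begin{equation}\label{dis}
\|\xi_u(t)\|_{\E^\alpha}+\|u\|_{L^4(t,t+1;H^{\alpha,12})}\le Q(\|\xi_\tau\|_{\E^\alpha})e^{-\delta(t-\tau)}+Q(\|\mu\|).
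\end{equation}
The constant $\delta>0$ and the monotone function $Q$ depend only on $f$, $\gamma$ and $\alpha$. In case {\rm(i)}, $Q$ is a polynomial.
\end{theorem}

Case (i) with $p=1$ contains \eqref{old}. Case (ii) includes $f(u)=u^5\log(2+u^2)$, with no symmetry or smallness assumption. To our knowledge, it is the first dissipative estimate for \eqref{eq} in a uniqueness class with super-quintic $f$, even for smooth time-independent forces. We do not compute $p_*$ and $a_*$, and we do not expect them to be optimal. In particular, we reach neither the whole range $p<2$ nor any power above $5$. For such powers, blow-up is known for defocusing systems \cite{Tsys}.

The proof rests on one observation. If little energy crosses a light cone, then the interior of the cone can be covered by cells, each of which carries little energy \emph{in its own Lorentz frame} (Section \ref{s.cells}). We derive this from the scaling multiplier used in \cite{SS,BS}. An induction on energy in the spirit of Bourgain \cite{Bo} then gives a polynomial bound for Strichartz norms (Section \ref{s.poly}). We need such a bound in place of the qualitative one of \cite{BG} and the exponential one of \cite{Tst}. It allows us to estimate the work of a rough force by a power of the energy which is less than one.

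For case (ii) we show in addition that a solution of energy $M$ cannot feed a concentration through more than $M^{2-\kappa}$ consecutive dyadic scales (Section \ref{s.gap}). The gain $\kappa>0$ comes from subtracting the free wave which carries the radiation through the cone, and it is the reason why $a_*>1$. Theorem \ref{main} is proved in Section \ref{s.dis}.

We next consider attractors. In \cite{SZ}, the uniform attractor is represented as the union of complete trajectories for weakly uniformly non-atomic measures. An example there shows that this formula can fail for other measures, and the general case is left open. The formula is restored by adding one variable to the hull. Let $\widehat{\mathcal H}(\mu)$ be the set of all limits $(\vartheta,\eta)$ of sequences $(\theta(\cdot+s_n),\xi_\theta(s_n))$, $s_n\in\R$, in $C_{loc}(\R,L^2)\times\E^\alpha_w$, where $w$ denotes the weak topology. Let $\mathcal K_\vartheta$ be the set of solutions $v$ of the equation in \eqref{v}, with $\vartheta$ in place of $\theta$, which are defined on $\R$ and bounded in $\E^\alpha$.

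\begin{theorem}\label{attr}
Under the assumptions of Theorem \ref{main}, equation \eqref{eq} has a uniform attractor in $\E^\alpha_w$, and
\begin{equation}\label{rep}
\mathcal A_{un}=\big\{\eta+\xi_v(0):\ (\vartheta,\eta)\in\widehat{\mathcal H}(\mu),\ v\in\mathcal K_\vartheta\big\}.
\end{equation}
\end{theorem}
This is proved in Section \ref{s.attr}.

\section{Function spaces and preliminaries}\label{s.pre}
We write $\Box=\Dt^2-\Delta$ and $L^qL^r=L^q_tL^r_x$. The norm of $w$ over a space-time set $\Omega$ is the norm of $w1_\Omega$. Put
\[
\|w\|_S=\|w\|_{L^\infty L^6}+\|w\|_{L^{8/3}L^{24}}.
\]
This norm controls those of $L^4L^{12}$, $L^5L^{10}$ and $L^8=L^8L^8$. In $\R^{1+3}$ the Strichartz estimate \cite{So} reads
\begin{equation}\label{str}
\|w\|_S+\|\nabla_{t,x}w\|_{L^\infty L^2}\le C\big(\|\nabla_{t,x}w(t_0)\|_{L^2}+\|\Box w\|_{L^1L^2}\big).
\end{equation}
By finite speed of propagation it can be localized to domains of dependence, and to unit time intervals on $\T^3$. H\"older's inequality gives
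\begin{equation}\label{hol}
\|w_1\cdots w_5\|_{L^1L^2}\le C\|w_1\|_{L^8}\|w_2\|_{L^8}\prod_{i=3}^5\|w_i\|_S,\qquad
\|w\|_{L^5L^{10}}^5\le\|w\|_{L^8}^{7/2}\|w\|_S^{3/2}.
\end{equation}
From Kirchhoff's formula, the operator $W(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ satisfies
\begin{equation}\label{disp}
\|W(t)g\|_{L^\infty(\R^3)}\le\frac C{|t|}\|\nabla g\|_{L^1},\qquad
\|W(t)g\|_{L^\infty(\T^3)}\le C\big(|t|^{-1}+t^2\big)\|g\|_{W^{1,1}}.
\end{equation}
The second bound follows from the first by a cut-off at distance $|t|+1$.

Until the end of Section \ref{s.gap} we study the model equation
\begin{equation}\label{mod}
\Box u+f(u)=h\quad\text{in }\R^{1+3},
\end{equation}
where $f=F'\in C^1$ now belongs to the class $\mathcal F$ defined by
\begin{equation}\label{F}
0\le4F(u)\le uf(u),\qquad |f'(u)|\le u^4,\qquad \sup_u\frac{|f'(u)|}{1+u^2}<\infty.
\end{equation}
The last condition is only qualitative: all constants in Sections \ref{s.pre}--\ref{s.gap} are absolute. Note that $F(\chi u)\le F(u)$ for $0\le\chi\le1$. The energy is $E(t)=\int e\,dx$, where $e=\frac12|\nabla_{t,x}u|^2+F(u)$.

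We take compactly supported data in $H^1\times L^2$ and compactly supported $h\in L^2(\R^4)$. Since $f$ has cubic growth, the solution is global and unique, and $\Box u\in L^2_{loc}$. The multiplier identities below are therefore justified by mollification. This class of solutions is invariant under translations, Lorentz transformations, time reversal and the scaling $u\mapsto\lambda^{1/2}u(\lambda\,\cdot)$. The scaling preserves $\mathcal F$, $E$ and the norm of $S$.

The space $L^1L^2$ is not Lorentz invariant, so we attach an inertial frame to the force. If this frame has velocity $\nu$ and Lorentz factor $\Gamma=(1-|\nu|^2)^{-1/2}$ in the current coordinates, we put
\[
\|h\|_*=\Gamma\int_\R\|h(s+\nu\cdot x,x)\|_{L^2_x}\,ds.
\]
This equals $\Gamma^{1/2}$ times the $L^1L^2$ norm in the attached frame, and it is scale invariant.

\begin{lemma}\label{l.force}
{\rm(a)} A change of coordinates with Lorentz factor $\Gamma'$ multiplies $\|h\|_*^2$ by at most $2\Gamma'$.

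{\rm(b)} If the sets $\Omega_j$ overlap at most $n$ times, then $\sum_j\|h1_{\Omega_j}\|_*^2\le n\|h\|_*^2$.

{\rm(c)} If $\Box w=h$ and $w$ has zero data at some time, then $\|w\|_S\le C\|h\|_*$.
\end{lemma}
\begin{proof}
In (a), the new Lorentz factor of the attached frame is at most $2\Gamma\Gamma'$. Part (b) is Minkowski's inequality. For (c), apply the Duhamel formula in the attached frame, separately to the parts of $h$ before and after the initial time. It represents $w$ as an integral of free waves restricted to half-spaces. Their energies in the current frame are at most $2\Gamma$ times their energies in the attached one, so \eqref{str} applies.
\end{proof}

Let $r=|x|$, $K=\{r\le t\}$ and $K[t_1,t_2]=K\cap\{t_1\le t\le t_2\}$. We use the vector fields $Z=t\Dt+r\partial_r$ and $L_\pm=\Dt\pm\partial_r$, and write $\nabla_\perp$ for the angular part of $\nabla_x$. Set $Du=r^{-1}\nabla_{t,x}(ru)$ and $D_Xu=r^{-1}X(ru)$. With the Minkowski product of signature $(-,+,+,+)$, define
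\[
\TT(X,Y)=D_Xu\,D_Yu-\langle X,Y\rangle\big(\tfrac12\langle Du,Du\rangle+F(u)\big).
\]
This form is non-negative on pairs of future causal vectors, and $(D_Xu)^2\le2\TT(X,X)$ for such $X$. The \emph{flux of $X$} through a graph $t=\varphi(x)$ with $|\nabla\varphi|\le1$ is $\int\TT(X,(1,\nabla\varphi))\,dx$. We have
\begin{equation}\label{tw}
\int_{r<R}|Du|^2dx=\int_{r<R}|\nabla_{t,x}u|^2dx+\frac1R\int_{r=R}u^2,
\end{equation}
so the flux of $\Dt$ through a whole time slice is $E$. Moreover,
\begin{equation}\label{dens}
\begin{aligned}
\TT(Z,\Dt)&=\tfrac{t+r}4(D_{L_+}u)^2+\tfrac{t-r}4(D_{L_-}u)^2+t\big(\tfrac12|\nabla_\perp u|^2+F\big),\\
\TT(Z,L_+)&=\tfrac{t+r}2(D_{L_+}u)^2+(t-r)\big(\tfrac12|\nabla_\perp u|^2+F\big),\\
\TT(\Dt,L_+)&=\tfrac12(D_{L_+}u)^2+\tfrac12|\nabla_\perp u|^2+F.
\end{aligned}
\end{equation}

\begin{lemma}\label{l.flux}
Let $\Omega$ be the region between two such graphs. Let $X=\Dt$, or let $X=Z$ and $\Omega\subset K$. Denote by $P_1$ and $P_2$ the fluxes of $X$ through the lower and upper boundaries, and put $\mathcal W=\int_\Omega|h||D_Xu|$. Then $P_2\le P_1+\mathcal W$, and for $X=\Dt$ also $P_1\le P_2+\mathcal W$. If the time component of $X$ is at most $\rho$ in $\Omega$, then
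\[
\mathcal W\le C\|h1_\Omega\|_*(\rho P_1)^{1/2}+C\rho\|h1_\Omega\|_*^2.
\]
\end{lemma}
\begin{proof}
The function $\psi=ru$ solves $\psi_{tt}-\psi_{rr}-r^{-2}\Delta_{S^2}\psi+rf(u)=rh$ and vanishes at $r=0$. Multiply by $X\psi$ and integrate in $dt\,dr\,d\omega$. This gives $P_2-P_1=\int_\Omega hD_Xu$ for $X=\Dt$, and
\[
P_2-P_1=\int_\Omega hD_Zu-\int_\Omega(uf(u)-4F(u))
\]
for $X=Z$. The first assertions follow.

In the same way, the flux through the part of a plane $t=s+\nu\cdot x$ lying in $\Omega$ is at most $P_1+\mathcal W$. The vector $4\Gamma^2\rho(1,\nu)-X$ is future causal, so $(D_Xu)^2\le8\Gamma^2\rho\,\TT(X,(1,\nu))$. The Cauchy--Schwarz inequality on each plane yields $\mathcal W\le C\|h1_\Omega\|_*(\rho(P_1+\mathcal W))^{1/2}$, which proves the last assertion.
\end{proof}
In particular,
\begin{equation}\label{en}
E(t)^{1/2}\le E(s)^{1/2}+C\|h\|_*,\qquad t,s\in\R.
\end{equation}

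\section{The model equation: local energies in a light cone}\label{s.cells}
Let $y(t)=t^{-1}\int_{r\le t}\TT(Z,\Dt)\,dx$, so that $y(t)\le2E(t)$, and put $y_j=y(2^j)$. Let $\Phi_j$ be the flux of $\Dt$ through the lateral boundary of $K[2^j,2^{j+1}]$ plus $\|h1_{K[2^j,2^{j+1}]}\|_*^2$. By \eqref{dens} and Lemma \ref{l.flux},
\begin{equation}\label{rec}
y_{j+1}\le\tfrac34y_j+C\Phi_j.
\end{equation}
Define also
\[
\mathcal Y(u)=y(\tfrac12)+\big(\text{flux of $Z$ through the lateral boundary of }K[\tfrac12,4]\big)+\int_{K[1/2,4]}|h||D_Zu|.
\]
We write $\mathcal Y_j(u)$ for this quantity after the scaling which maps $K[2^j,2^{j+1}]$ to $K[1,2]$. By Lemma \ref{l.flux},
\begin{equation}\label{Y}
\mathcal Y_j(u)\le CY_j,\qquad Y_j:=y_{j-1}+\Phi_{j-1}+\Phi_j+\Phi_{j+1}.
\end{equation}

We now construct the cells. Fix $d\in(0,1]$ and $c=10^{-3}$. For $z=(t,x)\in K[1,2]$ put
\[
\lambda=\big((t+d)^2-|x|^2\big)^{1/2}\in[d^{1/2},3].
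\]
Take inertial coordinates $(t',x')$ with origin $z$ in which the point $(-d,0)$ becomes $(-\lambda,0)$. Their Lorentz factor is $(t+d)/\lambda\le3/\lambda$. Let $B_k(z)=\{t'^2+|x'|^2\le(kc\lambda)^2\}$.

If two balls $B_{20}(z)$ meet, their sizes and frames are nearly equal. Hence, for a maximal family of disjoint balls $B_{1/4}(z)$, the balls $B_1(z)$ cover $K[1,2]$ and the balls $B_{20}(z)$ have bounded overlap. With each centre of this family we associate the sets
\[
U=K\cap B_1(z),\qquad U^*=K\cap B_{20}(z)\subset K[\tfrac12,4].
\]
We call $U$ a \emph{cell} of size $\lambda_U=\lambda$. With $\nabla'=\nabla_{t',x'}$, put
\[
m_U(w,g)=\frac1\lambda\Big(\int_{U^*}\big(|\nabla'w|^2+\lambda^{-2}w^2+F(w)\big)+\|g1_{U^*}\|_*^2\Big),\qquad
[w]_U=\|w\|_{S(U)}+\|\nabla'w\|_{L^\infty L^2(U)}.
\]
Here $\|\cdot\|_*$ is computed in the original frame and $[w]_U$ in the frame of the cell.

\begin{lemma}\label{l.sum}
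Let $u$ solve \eqref{mod}, with $\|\nabla_{t,x}u(t)\|_{L^2}^2\le M$ for $t\in[\frac12,4]$. Then, for any function $g$,
\[
\sum_U\lambda_Um_U(u,g)\le C\big(\mathcal Y(u)+dM+\|g1_{K[1/2,4]}\|_*^2\big)\log^2(2/d).
\]
\end{lemma}
\begin{proof}
The term with $g$ is handled by Lemma \ref{l.force}(b). Put $s=t-r+d$ and $Y=\mathcal Y(u)+dM$. On $U^*$ we have $\lambda^2\sim s$ and
\[
|\nabla'u|^2\sim s^{-1}(L_+u)^2+s(L_-u)^2+|\nabla_\perp u|^2.
\]
It is therefore enough to estimate the integral over $K[\frac12,4]$ of
\[
s^{-1}(D_{L_+}u)^2+\big(s(D_{L_-}u)^2+|\nabla_\perp u|^2+F(u)\big)+\frac{u^2}{sr^2}.
\]
By Lemma \ref{l.flux}, the flux of $Z$ through each time slice of $K[\frac12,4]$, and through each cone $t-r=\mathrm{const}$ in it, is at most $Y$. By \eqref{dens}, integration over these cones bounds the first term by $CY\log(2/d)$. Integration over time slices, together with \eqref{tw}, bounds the bracket by $CY$.

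On each time slice, $\psi=ru$ satisfies $\iint s\psi_r^2\,dr\,d\omega\le CY$. So Hardy's inequality bounds the last term in the region $r\le t/2$. For $r\ge t/2$, the Cauchy--Schwarz inequality gives $\int_{S^2}\psi^2d\omega\le CY\log(2/d)$, and the integral of $dr/s$ contributes the second logarithm.
\end{proof}

\begin{lemma}\label{l.ext}
{\rm(a)} In the frame of a cell $U$, a solution $u$ of \eqref{mod} coincides on $U$ with a solution of \eqref{mod} whose energy and force satisfy $\sup E+\|\cdot\|_*^2\le Cm_U(u,h)$.

{\rm(b)} If a solution $w$ satisfies $|\Box w|\le C|w|^5+|g|$ and $m_U(w,g)$ is small enough, then $[w]_U\le Cm_U(w,g)^{1/2}$.
\end{lemma}
\begin{proof}
Choose $s\in[c\lambda,2c\lambda]$ such that the integral of $|\nabla'u|^2+\lambda^{-2}u^2+F(u)$ over $U^*\cap\{t'=s\}$ is at most $Cm_U$. If $z=(t,x)$ is the centre of the cell, the vertex of $K$ has time coordinate
\[
t'=-\big(t(t+d)-|x|^2\big)/\lambda\le-\lambda/3.
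\]
Thus $K\cap\{t'=s\}$ is a ball of radius at least $\lambda/3$ which contains $x'=0$. Extend the Cauchy data across its boundary by inversion. Then multiply them by a cut-off which equals $1$ for $|x'|\le4c\lambda$ and $0$ for $|x'|\ge5c\lambda$. The new data use only values of $u$ in $U^*$ and have energy at most $Cm_U$. The set
\[
\Omega=K\cap\{-c\lambda\le t'\le s,\ |x'|\le2c\lambda+t'\}
\]
satisfies $U\subset\Omega\subset U^*$ and contains the causal future of each of its points up to $t'=s$.

For (a), solve \eqref{mod} with the new data and the force $h1_{U^*}$. This solution equals $u$ on $\Omega$, and the bounds follow from Lemma \ref{l.force}(a) and \eqref{en}. For (b), the same construction, \eqref{str}, \eqref{en} and Lemma \ref{l.force} give
\[
[w]_\Omega\le Cm_U^{1/2}+C\|w\|_{L^5L^{10}(\Omega)}^5,
\]
and the same holds on each set $\Omega\cap\{t'\ge s'\}$. A continuity argument in $s'$ completes the proof.
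\end{proof}

\section{The model equation: energy to Strichartz estimates}\label{s.poly}
\begin{theorem}\label{poly}
There is an absolute $\beta$ such that every solution of \eqref{mod} with $E(t_0)+\|h\|_*^2\le M$ satisfies $\|u\|_S\le CM^{1/2}(1+M)^\beta$.
\end{theorem}
\begin{proof}
Let $\Sigma(M)$ be the supremum of $\|u\|_{L^8}^8$ over all $f\in\mathcal F$, all attached frames and all solutions with $\sup E\le M$ and $\|h\|_*^2\le M$. Put $\Psi(M)=\sup_{M'\le M}\Sigma(M')/M'^4$. For small $M$, the Strichartz estimate shows that $\Psi(M)<\infty$. We prove that
\begin{equation}\label{ind}
\Psi(M)\le C\Psi\big((1-\delta/2)M\big)
\end{equation}
for an absolute $\delta>0$. The small constants $\delta$, $\eb$, $\vartheta$ below are chosen in this order.

{\it Step 1: normalization.} By Lemma \ref{l.force}(b), the time axis splits into at most $1+\eb^{-2}$ intervals on which $\|h\|_*^2\le\eb^2M$. Let $I$ be a compact subinterval of one of them. We switch the force off outside $I$ and keep $u$ on $I$; the bound $\sup E\le M$ is preserved. It suffices to estimate the total mass $\sigma$ of the measure $u^81_I\,dt\,dx$.

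Choose a cylinder $\{|t-t_0|\le\rho,\ |x-x_0|\le\rho\}$ of mass $\vartheta\sigma$ such that no cylinder of the same size has larger mass. By the symmetries we may assume that $(t_0,x_0)=0$, that $\rho=1$, and that $\{t\ge0\}$ has mass at least $\sigma/2$.

By Hardy's inequality and the pigeonhole principle, there is $R\in[2,2^{C/\eb}]$ with
\[
\int_{R<r<2R}(e+r^{-2}u^2)\,dx\le\eb M\quad\text{at }t=0.
\]
Let $\chi$ be a standard cut-off equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. Let $u_{in}$ and $u_{ex}$ solve \eqref{mod} with data $\chi\xi_u(0)$ and $(1-\chi)\xi_u(0)$. Their initial energies satisfy $E_{in}+E_{ex}\le(1+C\eb)M$.

{\it Step 2: the case $E_{ex}\ge\delta M$.} By \eqref{en}, the energy of $u_{in}$ never exceeds $(1-\delta/2)M$. Since $u=u_{in}$ on the unit cylinder, $\vartheta\sigma\le\Sigma((1-\delta/2)M)$.

{\it Step 3: the case $E_{ex}<\delta M$.} In the region $\{t\ge0,\ r\ge2R+t\}$ we have $u=u_{ex}$. So this region has mass at most $\Sigma(2\delta M)$, and the flux of $\Dt$ through its conical boundary is at most $C\delta M$. Translate and rescale so that the rest of the half-space becomes $K[1,\infty)$. Then $\sum_{j\ge0}\Phi_j\le C\delta M$. By \eqref{rec}, $\sum_{j\ge J}Y_j\le C\delta M$ for some $J=J(\delta)$.

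For $j\ge J$ apply Lemma \ref{l.sum} to the rescaled set $K[2^j,2^{j+1}]$ with $d=Y_j/M$, enlarging $Y_j$ slightly if it vanishes. Since $\lambda_U\ge d^{1/2}$,
\[
\sum_Um_U(u,h)\le C(MY_j)^{1/2}\log^2(2M/Y_j)\le CM^{3/4}Y_j^{1/4}\le C\delta^{1/4}M.
\]
The $L^8$ norm is Lorentz invariant. Hence, by Lemma \ref{l.ext}(a), the mass of $K[2^J,\infty)$ is at most
\[
\sum_{j\ge J}\sum_U\Sigma(Cm_U)\le C\Psi(M/2)\sum_{j\ge J}M^3Y_j\le CM^4\Psi(M/2).
\]
The remaining set $K[1,2^J]$ is covered by $C(2^JR)^4$ of the original unit cylinders. Its mass is at most $\sigma/4$ if $\vartheta$ is small. Therefore $\sigma\le CM^4\Psi(M/2)$, and \eqref{ind} is proved.

{\it Step 4: conclusion.} By \eqref{ind}, $\Sigma$ grows at most polynomially. So the time axis splits into polynomially many intervals on which $M\|u\|_{L^8}^2$ is small. On each of them \eqref{hol} gives $\|u\|_S\le CM^{1/2}+C\|u\|_{L^8}^2\|u\|_S^3$, and hence $\|u\|_S\le CM^{1/2}$ by continuity. Summation finishes the proof.
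\end{proof}

\section{The model equation: absence of long cascades}\label{s.gap}
In this section the force is attached to the original frame, so that $\|h\|_*=\|h\|_{L^1L^2}$.

\begin{prop}\label{gap}
There are absolute $\kappa\in(0,10^{-3})$ and $M_0$ with the following property. Let $M\ge M_0$ and let $u$ solve \eqref{mod} with $\sup E\le M$ and $\|h\|_*\le M^{-5}$. Then there are $r_0,r_1$ such that
\[
2^{-M^{2-\kappa}}\le r_0<r_1\le1,\qquad r_1/r_0\ge2^{M^\kappa},\qquad \|u\|_{L^5L^{10}(K[r_0,r_1])}^5\le M^{-1/60}.
\]
\end{prop}
\begin{proof}
Put $n=\lceil M^\kappa\rceil$ and $\Phi=M^{-1+3\kappa}$. The flux of $\Dt$ through the lateral boundary of $K[0,1]$ is at most $2M$. Among the $M^{2-\kappa}$ dyadic scales below $1$ we can therefore find $10n$ consecutive ones with total flux at most $\Phi$. After rescaling, they include $[\frac12,T]$ with $T=2^{9n}$. By \eqref{rec} and \eqref{Y},
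\begin{equation}\label{Yu}
\mathcal Y_j(u)\le C\Phi,\qquad n\le j\le8n.
\end{equation}

{\it Step 1: removal of the radiation.} We claim that every $\varphi\in H^1(\{r<T\})$ is the trace $\phi(|x|,x)$ of a free wave $\phi$ with energy at most $C\int_{r<T}|r^{-1}\nabla(r\varphi)|^2dx$. This is the classical characteristic Cauchy problem (cf.\ \cite{Ho}), and we recall a proof.

By the energy identity, the map from the data on $\{t=T,\ r<T\}$ to the trace is an isometry for the norms in \eqref{tw}. So its range is closed in $H^1$. Every polynomial in $(t,x)$ is congruent modulo $t^2-|x|^2$ to a polynomial solution of $\Box\phi=0$. Hence the range contains all polynomials in $x$, and it is the whole space. Reflection and cut-off extend the data to $\R^3$, which proves the claim.

Let $\psi(r,\omega)=ru(r,r\omega)$. By \eqref{dens},
\[
\int_{1/2}^T\int_{S^2}\big(\psi_r^2+r^{-2}|\nabla_\omega\psi|^2\big)\,d\omega\,dr\le2\Phi.
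\]
Choose $r_*\in[\frac12,1]$ with $\|\nabla_\omega\psi(r_*)\|_{L^2}^2\le C\Phi$, and let $\bar\psi$ be the mean of $\psi(r_*,\cdot)$. Define
\[
r\varphi=\psi-\bar\psi\ \text{ for }r\ge r_*,\qquad r\varphi=\frac r{r_*}\big(\psi(r_*,\cdot)-\bar\psi\big)\ \text{ for }r\le r_*.
\]
By the Poincar\'e inequality, the corresponding free wave $\phi$ has energy at most $C\Phi$. In particular, $\|\phi\|_S\le C\Phi^{1/2}$ and $\mathcal Y_j(\phi)\le C\Phi$, where $f=0$ is used for $\phi$.

The function $w=u-\phi$ solves \eqref{mod} in $K[0,T]$ with the force $\tilde h=h+f(w)-f(u)$. On the lateral boundary of $K[1,T]$ the function $rw$ is constant, so by \eqref{dens} \emph{the flux of $Z$ for $w$ vanishes there}. Put
\[
\mathcal W_j=2^{-j}\int_{K[2^j,2^{j+1}]}|\tilde h||D_Zw|.
\]
Lemma \ref{l.flux} gives $y_{j+1}(w)\le\frac12(y_j(w)+\mathcal W_j)$, while $y_j(w)\le CM^3$ by Sobolev's inequality. Consequently, for $b\ge M^{-5}$ and indices between $n$ and $8n$,
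\begin{equation}\label{gain}
\mathcal W_j\le b\ \text{ for }j_0\le j\le j_1\quad\Longrightarrow\quad \mathcal Y_j(w)\le Cb\ \text{ for }j_0+n\le j\le j_1-n.
\end{equation}

{\it Step 2: the work in cells.} Rescale $K[2^j,2^{j+1}]$ to $K[1,2]$ and take the cells for some $d$. In the frame of a cell, the components of $Z+d\Dt$ are $O(\lambda)$, and those of $d\Dt$ are $O(d/\lambda)=O(\lambda)$. Since $D_Zw=Zw+w$, we get $\|D_Zw\|_{L^\infty L^2(U)}\le C\lambda_U[w]_U$ in that frame. For both choices $\zeta=u$ and $\zeta=w$,
\[
|\tilde h|\le C\zeta^4|\phi|+Cg,\qquad g:=|h|+|\phi|^5,\qquad \|g\|_*\le C\Phi^{5/2}.
\]
We estimate the term with $g$ in the original frame, where $\|D_Zw\|_{L^\infty L^2(K[1,2])}\le CM^{1/2}$. For the other term we use \eqref{hol} in each cell and the Lorentz invariance of $\|\phi\|_{L^8}$. This gives
\begin{equation}\label{work}
\mathcal W_j\le C\Phi^{1/2}\sum_U\lambda_U[\zeta]_U^4[w]_U+CM^{-1.99}.
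\end{equation}

{\it Step 3: three choices of cells.} First let $d=\Phi/M$ and $n\le j\le8n$. By \eqref{Yu} and Lemma \ref{l.sum}, the numbers $m_U=m_U(u,h)+m_U(\phi,0)$ satisfy
\[
\sum\lambda_Um_U\le C\Phi\log^2M,\qquad m_U\le C(M\Phi)^{1/2}\log^2M\le M^{2\kappa}.
\]
Lemma \ref{l.ext}(a) and Theorem \ref{poly} give $[u]_U+[w]_U\le Cm_U^{1/2}M^{2\beta\kappa}$. Hence \eqref{work} with $\zeta=u$ yields
\[
\mathcal W_j\le\Phi^{3/2}M^{C\kappa}+CM^{-1.99}\le M^{-1.4},
\]
provided that $\kappa$ is small. We fix such a $\kappa$.

Next let $d=M^{-2.4}$ and $2n\le j\le7n$. By \eqref{gain} and Lemma \ref{l.sum}, the numbers $m_U=m_U(w,Cg)$ satisfy
\[
\sum\lambda_Um_U\le CM^{-1.4}\log^2M,\qquad m_U\le CM^{-0.2}\log^2M.
\]
Since $|\Box w|\le C|w|^5+Cg$, Lemma \ref{l.ext}(b) gives $[w]_U\le Cm_U^{1/2}$. Now \eqref{work} with $\zeta=w$ yields $\mathcal W_j\le M^{-1.9}$.

Finally let $d=M^{-2.9}$ and $3n\le j\le6n$. In the same way, $\sum m_U\le CM^{-0.45}\log^2M$ and $\|w\|_{L^8(U)}^8\le Cm_U^4$. Summing over $U$ and $j$ and adding $\phi$, we obtain
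\[
\|u\|_{L^8(K[2^{3n},2^{6n}])}\le M^{-0.22}.
\]

{\it Step 4: return to the original frame.} On each set $K[t,2^{6n}]$ with $t\ge2^{3n}$, estimates \eqref{str} and \eqref{hol} give $\|u\|_S\le CM^{1/2}+CM^{-0.77}\|u\|_S^{3/2}$. By continuity, $\|u\|_S\le CM^{1/2}$ there. Thus $\|u\|_{L^5L^{10}}^5\le CM^{-0.02}\le M^{-1/60}$ on $K[2^{3n},2^{6n}]$. It remains to undo the scaling.
\end{proof}

The region found in Proposition \ref{gap} separates the vertex from everything that happens at larger scales. Let $X=L^5L^{10}\cap L^\infty L^6$.

\begin{prop}\label{small}
There is an absolute $C_0$ with the following property. Let $M\ge M_0$, $0<\rho\le\ell$ and $0<\eta\le M^{-5}$. Let $u$ solve \eqref{mod} with $\sup E\le M$ and $\|h\|_*\le\eta$. Suppose that the free wave with the same data as $u$ at $t=\ell$ has norm at most $\eta$ in $X(K[0,\rho])$. Then
\[
\|u\|_{X(K[0,r])}\le C\eta\qquad\text{for }r\le\rho\,2^{-M^{2-\kappa}}\eta^{C_0}.
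\]
\end{prop}
\begin{proof}
Let $2r\le R\le\rho$ and use the Duhamel formula from $t=\ell$. As in \cite{Tst}, we estimate distant sources by \eqref{disp}. For $t\le r$, the contribution of $f(u)$ on $[R,\ell]$ is bounded pointwise by
\[
C\int_R^\ell s^{-1}\|u(s)\|_{L^8_x}^4M^{1/2}\,ds\le M^{\beta'}R^{-1/2},
\]
where $\beta'$ is absolute by Theorem \ref{poly}. The constant function $1$ has norm $Cr^{1/2}$ in $X(K[0,r])$. Therefore
\begin{equation}\label{it}
\|u\|_{X(K[t,r])}\le C\eta+CM^{\beta'}(r/R)^{1/2}+C\|u\|_{L^5L^{10}(K[t,R])}^5,\qquad 0\le t\le r.
\end{equation}
Apply Proposition \ref{gap} at the scale $\rho$ and take $r=r_0$, $R=r_1$. Continuity in $t$ gives $\|u\|_{X(K[0,r_0])}\le\eb_0:=M^{-1/70}$.

Put $\eb_{k+1}=\eb_k^2$, $\rho_0=r_0$ and $\rho_{k+1}=\rho_k\eb_k^{C'}$ with $C'=140\beta'+6$. If $\|u\|_{X(K[0,\rho_k])}\le\eb_k$, then \eqref{it} gives
\[
\|u\|_{X(K[0,\rho_{k+1}])}\le C\eta+C\eb_k^3\le\max(2C\eta,\eb_{k+1}).
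\]
We stop at the first $k$ with $\eb_{k+1}\le2C\eta$. Then $\rho_{k+1}\ge r_0\eb_k^{2C'}\ge r_0\eta^{2C'}$, as required.
\end{proof}

\section{The damped equation: well-posedness and dissipativity}\label{s.dis}
We return to \eqref{eq}, with $f$ satisfying \eqref{f}. In this section $Q$ denotes constants which depend on $f,\gamma,\alpha$ and, monotonically, on $\|\mu\|$. In case (i) the dependence on $\|\mu\|$ is polynomial. We may assume that $p=p_*\in(1,2)$; this number is fixed in \eqref{choice}.

We first decompose $\theta$ in the manner of Koch and Tataru \cite{KT}. On $I=[t_0,t_0+1]$, approximate $\mathcal S(t_0-t)\xi_\theta(t)$ by a step function, starting a new step whenever it has moved by $2^{-n}\|\mu\|$. Taking differences of successive approximations gives, almost everywhere,
\begin{equation}\label{steps}
\xi_\theta=\sum_{n\ge0}\ \sum_{k\le C2^{np}}1_{I_{nk}}\xi_{\theta_{nk}},\qquad \|\xi_{\theta_{nk}}\|_{L^\infty(I,\E^\alpha)}\le C2^{-n}\|\mu\|.
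\end{equation}
Here, for each $n$, the intervals $I_{nk}$ are disjoint, and the $\theta_{nk}$ solve \eqref{lin} with zero force. Since $\sum_n2^{3np/8-n}<\infty$, the Strichartz estimate yields
\begin{equation}\label{theta}
\|(1-\Delta)^{\alpha/2}\theta\|_{S(I)}\le C\|\mu\|.
\end{equation}

Next we truncate $f$. Let $\chi$ be smooth, even and non-decreasing in $|u|$, equal to $1$ for large $|u|$, and supported in a region $|u|\ge u_0>0$ where $uf\ge4F>0$. Then $k(u)=\chi(u)F(u)/u^4$ satisfies $uk'(u)\ge0$, and $f_c=f-(\chi F)'$ has compact support. Let $\zeta$ be smooth, odd and concave on $\R_+$, with $\zeta(s)=s$ on $[0,1]$ and $\zeta$ constant on $[2,\infty)$. For $A\ge1$ put
\[
F_A(u)=u^4k\big(A\zeta(u/A)\big),\qquad f_A=F_A',\qquad f^A=f_A+f_c.
\]
Then $f^A=f$ on $[-A,A]$, $F_A$ is non-decreasing in $A$, $0\le4F_A\le uf_A$, and
\begin{equation}\label{trunc}
|f_A'(u)|\le Cu^4\log^a\big(2+\min(u^2,A^2)\big),\qquad |f_A'(u)|\le C_Au^2.
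\end{equation}

Let $v$ solve \eqref{v} with $f^A$ in place of $f$, and let $u=v+\theta$. This equation has cubic growth, so $\xi_v$ exists and stays in $\E^\alpha$ as long as it is bounded in $\E$. We estimate it on its interval of existence, uniformly in $A$. With $F^A=\int_0^uf^A$, a small $\delta$ and a large $C$, put
\[
\Lambda=\tfrac12\|\xi_v\|_\E^2+(F^A(u),1)+\delta(v,\Dt v)+\tfrac{\delta\gamma}2\|v\|_{L^2}^2+C.
\]
Then $\Lambda\ge1$, and $\Lambda$ is comparable to $1+\|\xi_v\|_\E^2+(F_A(u),1)$. Testing the equation with $\Dt v+\delta v$ and using $uf^A-F^A\ge-C$, we get
\begin{equation}\label{Lam}
\Lambda'+c\Lambda\le C+(f^A(u),\Dt\theta+\delta\theta),\qquad c>0.
\end{equation}

In case (ii) put $\alpha'=\min(\alpha,\frac1{10})$ and $\varsigma=\alpha'/(8+2C_0)$. Fix $\sigma\in(0,\frac1{10})$ so small that $q=6+12\sigma$ satisfies
\begin{equation}\label{q}
H^{1+\alpha'}\subset L^q,\qquad (\tfrac12-\varsigma)(1-\tfrac2q)<\tfrac2q.
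\end{equation}
Let $B(t)=\Lambda(t)+\|v(t)\|_{L^q}$. We call $R$ \emph{admissible} on an interval if $R\ge B(t)$ there and $R\ge R_0$, where $R_0$ is a large constant of type $Q$. For such $R$ put
\[
G=\log^aR,\qquad A'=\min(A,R^{C_1}),
\]
where $C_1=C_1(\sigma)$ is large. In case (i) no $R$ is needed, and we put $G=1$ and $A'=A$. In both cases $|f_{A'}'(u)|\le QGu^4$. Thus multiplication of $v$ by $(QG)^{1/4}$ turns the equation
\begin{equation}\label{h}
\Box v+f_{A'}(v)=h:=-\gamma\Dt v-v-f_c(u)-\big[f_{A'}(u)-f_{A'}(v)\big]-\big[f_A(u)-f_{A'}(u)\big]
\end{equation}
into \eqref{mod}, with a non-linearity in $\mathcal F$. We pass from $\T^3$ to $\R^3$ by cutting off the periodic data and force.

\begin{lemma}\label{l.S}
There is an absolute $\beta_1\ge1$ with the following property. Let $|I|\le1$ and $\Lambda\le E$ on $I$, and in case {\rm(ii)} let $R$ be admissible on $I$. Then
\[
\|v\|_{S(I)}+\|f^A(u)\|_{L^1(I,L^2)}+\|f^A(u)\|_{L^2(I,W^{1,1})}\le Q(GE)^{\beta_1}.
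\]
In case {\rm(ii)}, the last bracket in \eqref{h} has norm at most $1/R$ in $L^1(I,L^2)$.
\end{lemma}
\begin{proof}
Suppose that both brackets in \eqref{h} have $L^1L^2$ norm at most $1$ on a subinterval $J$. Then Theorem \ref{poly} and \eqref{theta} give $\|v\|_{S(J)}+\|u\|_{S(J)}\le P:=Q(GE)^{\beta_2}$, with $\beta_2$ absolute. Hence the first bracket is at most $QGP^4\|\theta\|_{L^5L^{10}(J)}$.

The second bracket vanishes in case (i). In case (ii) it is bounded pointwise by $CR^{-C_1\sigma}|u|^{5+2\sigma}$, so its norm is at most
\[
CR^{-C_1\sigma}\|u\|_{L^4L^{12}}^4\|u\|_{L^\infty L^q}^{1+2\sigma}\le QR^{2-C_1\sigma}P^4.
\]
We may assume that $Q,G,E\le R$. So this bound is smaller than any prescribed power of $1/R$ if $C_1$ is large.

By \eqref{theta}, $I$ splits into at most $Q(GP^4)^5$ intervals on which the bound for the first bracket is below $\frac12$. By continuity, our supposition holds on each of them. Summation gives the estimates for $\|v\|_S$, for the last bracket and for $\|f^A(u)\|_{L^1L^2}$.

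For the remaining norm, use $\|\nabla f^A(u)\|_{L^2L^1}\le\|(f^A)'(u)\|_{L^2L^2}\|\nabla u\|_{L^\infty L^2}$, together with
\[
|(f^A)'(u)|\le C+QGu^4+CR^{-C_1\sigma}|u|^{4+2\sigma},\qquad
\||u|^{4+2\sigma}\|_{L^2L^2}\le C\|u\|_{L^4L^{12}}^2\|u\|_{L^\infty L^q}^{2+2\sigma}.
\]
The term containing $R$ is absent in case (i). Finally, $\|f^A(u)\|_{L^1}\le C(1+\|u\|_{L^6}^6)$.
\end{proof}

We now fix the exponents of Theorem \ref{main}:
\begin{equation}\label{choice}
\eb=\frac\kappa{100},\qquad \beta_1\Big(1-\frac1{p_*}\Big)=\frac\eb4,\qquad a_*=1+\frac\kappa{10}.
\end{equation}
They satisfy
\begin{equation}\label{less}
a_*(\tfrac12+3\eb)(2-\kappa)<1.
\end{equation}

\begin{lemma}\label{l.E}
In case {\rm(ii)} let $R$ be admissible on $[T,t]$. Then, in both cases and with some $c'>0$,
\[
\Lambda(t)\le C\L Lambda(T)e^{-c'(t-T)}+QG^\eb .
\]
\end{lemma}
\begin{proof}
Let $I$ be an interval of length at most one starting at $t_0$. Put $E=\sup_I\Lambda$ and $N=\|f^A(u)\|_{L^1(I,L^2)}$. For a solution $\phi=\theta_{nk}$ of the homogeneous linear equation,
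\begin{align*}
(f^A(u),\Dt\phi)&=-\tfrac d{dt}(\xi_v,\xi_\phi)_\E-2\gamma(\Dt v,\Dt\phi),\\
(f^A(u),\phi)&=-\tfrac d{dt}(\Dt v,\phi)+(\Dt v,\Dt\phi-\gamma\phi)-(v,\phi)_{H^1}.
\end{align*}
Thus the integral of $(f^A(u),\Dt\phi+\delta\phi)$ over any subinterval is at most $Q2^{-n}E^{1/2}$ in absolute value. It is also at most $Q2^{-n}$ times the $L^1L^2$ norm of $f^A(u)$ on that subinterval. Summing in \eqref{steps}, as in Young's theory of integration, we obtain for $t\in I$
\[
\Big|\int_{t_0}^t(f^A(u),\Dt\theta+\delta\theta)\,ds\Big|\le Q\sum_n2^{-n}\min\big(N,2^{np}E^{1/2}\big)\le QN^{1-1/p}E^{1/(2p)}\le QG^{\eb/4}E^{3/4}.
\]
The last step uses Lemma \ref{l.S} and \eqref{choice}. By \eqref{Lam} and an integration by parts,
\[
\Lambda(t)\le e^{-c(t-t_0)}\Lambda(t_0)+QG^{\eb/4}E^{3/4},\qquad t\in I.
\]
This gives first $E\le2\Lambda(t_0)+QG^\eb$ and then, for $|I|=1$, $\Lambda(t_0+1)\le e^{-c/2}\Lambda(t_0)+QG^\eb$. Iteration proves the lemma.
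\end{proof}

In case (i), Lemmas \ref{l.S} and \ref{l.E} already give \eqref{dis} for the truncated problem. For case (ii) we must control $R$. Write the equation as
\[
\mathcal Lv=-\mathcal N,\qquad \mathcal L=(\Dt+\gamma/2)^2-\Delta,\qquad \mathcal N=f^A(u)+(1-\gamma^2/4)v.
\]
The Duhamel kernel of $\mathcal L$ is $e^{-\gamma t/2}W(t)$. Let $v^T$ denote the solution of $\mathcal Lv^T=0$ with the same data as $v$ at time $T$.

\begin{lemma}\label{l.B}
In case {\rm(ii)}, let $R$ be admissible on $[T,t]$, let $b\ge1$, and let $\Lambda\le bG^\eb$ on $[T,t]$. Suppose that, on $[\max(T,t-1),t+1]$, the function $v^T$ is the sum of a function bounded by $b$ and a solution of $\mathcal L\phi=0$ with $\|\xi_\phi\|_{\E^\alpha}\le b$. Then $B(t)\le Q_bR^{1/2}$, where $Q_b$ may also depend on $b$.
\end{lemma}
\begin{proof}
The hypotheses persist when $R$ increases. Let $R$ be large in terms of $Q$ and $b$, and let $P$ denote quantities bounded by $Q_b$ times a fixed power of $\log R$. Put
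\[
\ell=1/R,\qquad \rho=\ell^2,\qquad \eta=\ell^{\alpha'/2},\qquad r=\ell^{4+C_0},
\]
so that $\eta=r^\varsigma$. Fix $x_0$ and consider the backward light cone with vertex $(t+r,x_0)$ and base at time $t_1=t+r-\ell$. Assume first that $t_1\ge T$. Cut off the data of $v$ at time $t_1$, and restrict the force in \eqref{h} to the part of the cone between the times $t_1$ and $t$. After multiplication by $(QG)^{1/4}$ and time reversal, we check the hypotheses of Proposition \ref{small}.

\emph{The force.} By \eqref{theta} and the Sobolev and H\"older inequalities, the $X$ norm of $\theta$ in the cone is at most $Q\ell^{\alpha'}$. By Lemma \ref{l.S}, the force therefore has norm at most $P\ell^{\alpha'}\le\eta$.

\emph{The energy.} We have $F_{A'}(v)\le F_A(u)+C(1+|u|+|\theta|)^{5+\sigma}|\theta|$. Since $\theta$ is bounded in $L^q$, the integral of this function is at most $Q\Lambda^3$. So the normalized solution has energy at most $M=Q_bG^{1/2+3\eb}$. For large $R$, \eqref{less} gives
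\[
\eta\le M^{-5},\qquad 2^{-M^{2-\kappa}}\ge\ell,\qquad 2r\le\rho\,2^{-M^{2-\kappa}}\eta^{C_0}.
\]

\emph{The free wave.} At a time $s$ in the top part of the cone, of height $\rho$, we have $s-t_1\ge\ell/2$. By \eqref{disp} and Lemma \ref{l.S},
\begin{equation}\label{far}
\|v^{t_1}(s)-v^T(s)\|_{L^\infty}\le C\int_T^{t_1}e^{-\gamma(s-s')/2}\Big(\frac1{s-s'}+(s-s')^2\Big)\|\mathcal N(s')\|_{W^{1,1}}\,ds'\le P\ell^{-1/2}.
\end{equation}
Hence the $X$ norm of $v^{t_1}-v^T$ in that part is at most $P(\rho/\ell)^{1/2}=P\ell^{1/2}$. By the hypothesis on $v^T$ and the argument used for $\theta$, the $X$ norm of $v^T$ in the whole cone is at most $Cb\ell^{\alpha'}$.

The free wave with data $\xi_v(t_1)$ differs from $e^{\gamma(s-t_1)/2}v^{t_1}(s)$ by the free wave with data $\{0,\gamma v(t_1)/2\}$. The norm of the latter in the cone is at most $C\|v(t_1)\|_{L^2(|x-x_0|<\ell)}\le P\ell$. All these terms together are below $\eta$, also after normalization.

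Proposition \ref{small} now gives
\begin{equation}\label{mor}
\|v(t)\|_{L^6(|x-x_0|<r)}\le C\eta=Cr^\varsigma.
\end{equation}
If $t_1<T$, we start the cone at time $T$ instead. The free wave is then below $\eta$ in the whole cone, and \eqref{mor} follows directly from \eqref{str} by continuity.

Letting $R$ increase, we obtain \eqref{mor} for all $r\le(Q_bR)^{-4-C_0}$, where $R$ is now the number in the statement. For larger $r\le1$ we use $\|v\|_{L^6}\le C\Lambda^{1/2}$. Thus $\|v(t)\|_{L^6(|x-x_0|<r)}\le Q_bR^{1/4}r^\varsigma$ for all $x_0$ and all $r\le1$. The Littlewood--Paley component $v_j$ of $v(t)$ at frequency $2^j$ therefore satisfies
\[
\|v_j\|_{L^\infty}\le Q_bR^{1/4}2^{j(1/2-\varsigma)},\qquad \|v_j\|_{L^2}\le Q_bR^{1/4}2^{-j}.
\]
By \eqref{q}, the $L^q$ norms of the $v_j$ are summable, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Steps 1--3 concern the truncated problem in case (ii).

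{\it Step 1: boundedness.} Let $R=\max(R_0,\sup_{[\tau,t]}B)$. By Lemma \ref{l.E}, the hypotheses of Lemma \ref{l.B} hold with $T=\tau$ and with $b$ depending only on $\|\xi_\tau\|_{\E^\alpha}$ and $\|\mu\|$. Hence $R\le\max(R_0,Q_bR^{1/2})$. So the solution is global, and $B\le B_0$ on $[\tau,\infty)$, where $B_0\ge R_0$ depends only on these two norms.

{\it Step 2: absorption.} Suppose that $R\le B_0$ is admissible from some time on. By Lemma \ref{l.E}, $\Lambda\le QG^\eb$ from some later time $T$ on. The solution $v^\tau$ decays exponentially in $\E^\alpha$. Estimating as in \eqref{far} and using $B\le B_0$, we see that $v^T-v^\tau$ decays exponentially in $L^\infty$ as $t-T\to\infty$. After a further time, Lemma \ref{l.B} thus applies with $b=Q$ and gives $B\le QR^{1/2}$. Here $Q$ does not depend on $\xi_\tau$, and the waiting times depend only on the two norms.

Finitely many repetitions, starting from $R=B_0$, lead to $B\le Q$. A uniform bound together with such an absorbing property implies an estimate with the right-hand side of \eqref{dis}. By Lemma \ref{l.S}, we have such an estimate for $B(t)+\|u\|_{S([t,t+1])}$.

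{\it Step 3: regularity.} Since $q>6$, interpolation between $L^{8/3}L^{24}$ and $L^\infty L^q$ gives $\sigma'>0$ such that $V=1+|u|^{4+\sigma'}$ obeys a dissipative estimate in $L^1(t,t+1;L^{3+\sigma'})$. We have $|(f^A)'(u)|\le CV$. Apply the H\"older and Sobolev inequalities to the differences $f^A(u(\cdot+y))-f^A(u)$. For some $s_0>0$ and all $s\in[0,1]$ this gives
\begin{equation}\label{chain}
\|f^A(u)\|_{H^s}\le C\|V\|_{L^{3+\sigma'}}\big(1+\|u\|_{H^{1+s-s_0}}\big).
\end{equation}
Recall that $\theta$ is bounded in $H^{1+\alpha}$. By \eqref{chain}, the decay of $\mathcal S(t)$ and the linear Strichartz estimate, a dissipative estimate for $\xi_v$ in $\E^{s-s_0}$ implies one in $\E^s$, and one for $v$ in $L^4H^{s,12}$, whenever $s\le\alpha$. Finitely many steps, together with \eqref{theta}, prove \eqref{dis} uniformly in $A$.

{\it Step 4: existence and uniqueness.} In both cases let $A\to\infty$. Along a subsequence, the functions $v$ converge in $C_{loc}([\tau,\infty),L^2)$ and almost everywhere. Since $|f^A(u)|\le C(1+|u|^{11/2})$, the non-linear terms converge in $L^1_{loc}$. The equation bounds $\Dt^2v$ in $L^\infty H^{-2}$, so $\xi_v(t)$ converges weakly for each $t$. The limit solves \eqref{v} and inherits all the estimates. It satisfies $f(u)\in L^1_{loc}H^\alpha$, by \eqref{hol} in case (i) and by \eqref{chain} in case (ii). Hence $\xi_v$ is continuous in $\E^\alpha$.

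For any solution, $u^4\log^a(2+u^2)\in L^1_{loc}L^3$. This is immediate in case (i), and follows by interpolation between $L^4H^{\alpha,12}$ and $L^\infty L^6$ in case (ii). The difference $w$ of two solutions therefore satisfies $\frac d{dt}\|\xi_w\|_\E^2\le l(t)\|\xi_w\|_\E^2$ with $l\in L^1_{loc}$. Gronwall's inequality gives uniqueness.
\end{proof}

\section{The damped equation: uniform attractors}\label{s.attr}
By Theorem \ref{main}, the operators $U(t,\tau)\xi_\tau=\xi_\theta(t)+\xi_v(t)$ form a process in $\E^\alpha$ with a bounded uniformly absorbing set. Closed balls of $\E^\alpha$ are compact and metrizable in the weak topology. Hence the uniform attractor in $\E^\alpha_w$, that is, the minimal compact uniformly attracting set, exists \cite{CV}. It consists of the weak limits of all sequences
\begin{equation}\label{om}
U(t_n,\tau_n)\xi_n,\qquad t_n-\tau_n\to\infty,\quad \sup_n\|\xi_n\|_{\E^\alpha}<\infty.
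\end{equation}

\begin{proof}[Proof of Theorem \ref{attr}]
Take a weakly convergent sequence \eqref{om}, and let $v_n$ be the corresponding solutions of \eqref{v}. Along a subsequence, $(\theta(\cdot+t_n),\xi_\theta(t_n))$ converges to some $(\vartheta,\eta)\in\widehat{\mathcal H}(\mu)$. As in Step 4 above, we may also assume that $\xi_{v_n}(t+t_n)$ converges weakly for every $t$ to $\xi_v(t)$, where $v\in\mathcal K_\vartheta$. The limit of \eqref{om} is then $\eta+\xi_v(0)$.

Conversely, let $(\vartheta,\eta)$ be the limit along a sequence $s_n$, and let $v\in\mathcal K_\vartheta$. Fix $k$. Let $v_n$ solve the equation in \eqref{v} with $\xi_{v_n}(s_n-k)=\xi_v(-k)$. Every limit point of $v_n(\cdot+s_n)$ solves the equation with $\vartheta$ and has the same data as $v$ at $t=-k$. Since $\vartheta$ inherits \eqref{theta}, the uniqueness argument of Step 4 shows that this limit is $v$. Therefore
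\[
U(s_n,s_n-k)\big(\xi_v(-k)+\xi_\theta(s_n-k)\big)\to\xi_v(0)+\eta\quad\text{in }\E^\alpha_w.
\]
The initial data here are bounded independently of $n$ and $k$. A diagonal choice with $k\to\infty$ gives a sequence of the form \eqref{om} with this limit.
\end{proof}

\begin{rem}
The first component of $\eta$ is always $\vartheta(0)$, so the new variable records only a velocity. It retains the effect of short impulses which cancel in the weak limit of the forces. If $\mu$ is a weakly uniformly non-atomic measure, integration of \eqref{lin} shows that $\Dt\theta$ is weakly uniformly continuous. Then $\eta=\xi_\vartheta(0)$, and \eqref{rep} reduces to the formula of \cite[Theorem 1.2]{SZ}. In case (ii), the embedding $\E^\alpha\subset\E$ is compact, so $\mathcal A_{un}$ attracts the bounded subsets of $\E^\alpha$ in the norm of $\E$.
\end{rem}

\end{document}
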